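# Finite complete rewriting systems for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether every automatic group has a finite complete rewriting system. We answer this question affirmatively for the mapping class groups of orientable surfaces of finite type, and for all their subgroups of finite index. For torsion-free subgroups and surfaces without boundary of complexity at least two, all left-hand sides of our rules have length two.

## 1. Introduction

Complete rewriting systems became a standard tool with the work of Knuth and Bendix [19]. They are the analogue for monoids and groups of non-commutative Gröbner bases and of Bergman's reduction systems [4]. A finite complete system solves the word problem, gives a regular language of normal forms, and forces the finiteness property $FP_\infty$ [7].

Such systems are known for surface groups and many Coxeter groups [16], Artin groups of finite type [17], constructible solvable groups [12] and free-by-cyclic groups [11]. See [11] for a recent account. In 1998 Otto asked whether every automatic group has one [23].

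Mapping class groups are automatic by a theorem of Mosher [22]. In genus at most two they are built from free and finite groups by extensions, up to finite index, so finite complete systems exist by [12]. To our knowledge, none was known for any surface of genus at least three.

We settle Otto's question for all mapping class groups of orientable surfaces of finite type. The closest earlier work is Mosher's automatic structure and Hamenstädt's study of train track splittings [14, 15]. From [14] we take the use of geodesic laminations with the Hausdorff topology as a totally disconnected boundary. Our normal forms are in the tradition of Bowen–Series codings [5], Cannon's cone types [8] and quadratic normalization [10]. The main difficulty is termination, since our rules may lengthen words. We prove it by following a rewriting sequence backwards in time and measuring lengths in a cube complex constructed by Petyt [25].

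The paper is structured as follows. Section 1.1 states the main result. Section 2 covers the geometry of mapping class groups and Section 3 the basics of rewriting. The proof in Section 4 has three parts: Section 4.1 constructs finitely many tiles, Section 4.2 builds the rules from them, and Section 4.3 shows termination. Two combinatorial statements needed there are proved in Section 5.

### 1.1. The main result

We write $a\cdot b$ for concatenation of words and $ab$ for the product in a group.

**Definition 1.1.** A *Markov partition* of a group $G$ is a partition into *cells* $K_a$, indexed by a finite set $A\subset G$ containing $1$, such that:

1. $a\in K_a$ for all $a\in A$, and $K_1=\{1\}$;
2. every $a^{-1}K_a$ is a union of cells;
3. the following recursion stops for every $t\in G$: the word $\mathsf{nf}(1)$ is empty, and $\mathsf{nf}(t):=a\cdot\mathsf{nf}(a^{-1}t)$ for $t\in K_a$ with $a\neq1$.

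Its *rules*, over the alphabet $A\setminus\{1\}$, are
$$a\cdot b\longrightarrow \mathsf{nf}(ab)\qquad\text{whenever } ab\notin K_a .$$

The *complexity* of a surface is three times its genus, plus the number of punctures, minus three.

**Theorem 1.2.** *Let $S$ be a connected orientable surface of finite type, without boundary and of complexity at least two. Every torsion-free subgroup $G$ of finite index in $\mathrm{Mod}(S)$ has a Markov partition whose rules form a finite complete rewriting system for $G$.*

**Corollary 1.3.** *Let $S$ be any connected orientable surface of finite type, possibly with boundary. Every subgroup of finite index in $\mathrm{Mod}(S)$ has a finite complete rewriting system.*

In particular, these groups are autostackable [6, Corollary 5.4], and their group algebras have finite reduction systems satisfying the conditions of the diamond lemma [4].

## 2. Mapping class groups

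From now on $S$ and $G$ are as in Theorem 1.2. Fix a complete hyperbolic metric of finite area on $S$, a word metric on $G$, and the set $\Gamma$ of curves of a complete marking. These curves fill $S$, and only $1\in G$ fixes each of them.

A *domain* is a connected essential subsurface other than a pair of pants, up to isotopy. Annuli and $S$ itself are allowed. Two distinct domains are nested, overlapping or disjoint, where a boundary annulus of $Y$ counts as disjoint from $Y$.

Let $\pi_Y(x)$ be the subsurface projection of $x\Gamma$ to the curve graph $\mathcal CY$, and let $d_Y$ be the Hausdorff distance between projections. Put
$$(u|w)^Y_v:=\tfrac12\big(d_Y(u,v)+d_Y(v,w)-d_Y(u,w)\big),\qquad B(u,v,w):=\sup_Y\,(u|w)^Y_v .$$
We also allow the boundary of a domain as an argument when it projects to $Y$. The function $B$ is invariant under left multiplication, and it is small when $v$ lies between $u$ and $w$. Gromov products are non-negative, are $1$-Lipschitz in each argument, and satisfy
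$$(x_1|x_3)_{x_2}+(x_1|x_4)_{x_3}=(x_1|x_4)_{x_2}+(x_2|x_4)_{x_3},\tag{1}$$
$$(x_1|x_3)^Y_{x_2}+(x_1|x_2)^Y_{x_3}=d_Y(x_2,x_3).\tag{2}$$

There is a constant $E\ge1$ for which the following standard facts hold.

- **(M1)** [20, 21] In every domain, $(u|w)_x\ge\min\{(u|v)_x,(v|w)_x\}-E$, and $\pi_Y$ is $E$-Lipschitz. For each $k$, only finitely many $x\in G$ have $d_Y(1,x)\le k$ for all $Y$.
- **(M2)** [21, 1] If $Y$ is properly nested in $Z$ or overlaps $Z$, and $d_Y(u,v)>E$, then $(u|v)^Z_{\partial Y}\le E$.
- **(M3)** [2] For a domain $Y\ne S$ and $u,v\in G$ there is an element $\langle u,v\rangle_Y\in G$ whose projection to a domain $W$ is within $E$ of that of $u$ if $W\subseteq Y$, of $v$ if $W$ is disjoint from $Y$, and of $\partial Y$ otherwise.
- **(M4)** [3] Any $u,v,w\in G$ have a *median* $\mu=\mu(u,v,w)\in G$ with $B(u,\mu,v),\,B(v,\mu,w),\,B(u,\mu,w)\le E$. Consequently $|d_Y(v,\mu)-(u|w)^Y_v|\le2E$ for all $Y$.

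**Theorem 2.1** (Petyt [25, Theorem A]). *There is a quasi-isometry $q$ from $\mathrm{Mod}(S)$ to the vertex set of a finite-dimensional CAT(0) cube complex which preserves medians up to a bounded error.*

Let $d(x,y)$ be the combinatorial distance between $q(x)$ and $q(y)$. This is an integer-valued pseudometric on $G$ with finite balls. It need not be left-invariant. Put
$$[u,v,w]:=d(u,v)+d(v,w)-d(u,w).$$

**Lemma 2.2.** *After enlarging $E$, the following hold.*

1. *There is an increasing function $\psi\ge1$ with $[u,v,w]\le\psi(B(u,v,w))$ and $B(u,v,w)\le\psi([u,v,w])$.*
2. *Every finite subset of $G$ lies in a finite set $H$ such that each $t\in G$ has an $h\in H$ with $B(z,h,t)\le E$ for all $z\in H$.*

*Proof.* The number $[u,v,w]$ is twice the distance from $q(v)$ to the cubical median. So it differs from $2d(v,\mu(u,v,w))$ by a bounded amount, and part 1 follows from (M1) and (M4).

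For part 2, let $q(G)$ be $\kappa$-dense. Let $Q$ be the convex hull of the image of the given set, which is finite. Let $H$ be the preimage of the $\kappa$-neighbourhood of $Q$. Choose $h\in H$ with $q(h)$ within $\kappa$ of the gate of $q(t)$ in $Q$. Then $[z,h,t]\le4\kappa$ for all $z\in H$, and part 1 applies. ∎

Next we compactify $G$. Compact geodesic laminations on $S$ form a compact metrizable space in the Hausdorff topology, and Hausdorff convergence implies convergence of tangent lines [9]. Identify $t\in G$ with the tuple of geodesics $(t\gamma)_{\gamma\in\Gamma}$, and let $\Omega$ be the closure of $G$ in the space of such tuples of laminations. We write $\xi=(\xi_\gamma)$ for its points. The group $G$ acts on $\Omega$ by homeomorphisms. By the collar lemma, no simple closed geodesic is a limit of other ones, so the points of $G$ are isolated.

A *colouring* is a finite partition of $\Omega$ into clopen sets. For a colouring $\mathcal Q$ and $x\in G$, write $t\sim_{\mathcal Q,x}t'$ if $x^{-1}t$ and $x^{-1}t'$ lie in the same class.

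**Lemma 2.3.** *There is a colouring $\mathcal Q_0$ whose translates separate the points of $\Omega$.*

*Proof.* The laminations carried by a transversely recurrent train track $\tau$ form a closed set [24, Theorem 1.5.4]. This set is also open, because lying inside a tie neighbourhood and transverse to the ties is an open condition; compare [14, Lemma 2.3]. Hence $\{\xi:\tau\text{ carries }\xi_\gamma\}$ is clopen. There are finitely many $G$-orbits of tracks. Let $\mathcal Q_0$ be generated by these sets, for $\gamma\in\Gamma$ and orbit representatives $\tau$.

If $\lambda\not\subset\lambda'$, a sufficiently thin neighbourhood of $\lambda'$ collapses to a nearly geodesic track carrying $\lambda'$ [24, Theorem 1.6.5]. Everything it carries is close to $\lambda'$, so it does not carry $\lambda$. ∎

By compactness, every colouring is refined by the common refinement of finitely many translates of $\mathcal Q_0$. In particular there are colourings of arbitrarily small mesh.

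For a non-annular domain $Z$, the boundary $\partial\mathcal CZ$ consists of the minimal laminations filling $Z$. Curves in $Z$ converge to $\nu\in\partial\mathcal CZ$ if and only if all their Hausdorff accumulation points contain $\nu$ [18, 13]. For an annulus, the boundary consists of the two directions of twisting.

Call $(Z,\nu)$, with $\nu\in\partial\mathcal CZ$, an *end* of $\xi\in\Omega$ in either of two cases: $Z$ is non-annular and some $\xi_\gamma$ contains $\nu$, or $Z$ is an annulus and some $\xi_\gamma$ spirals onto its core in the direction $\nu$. A point has finitely many ends. If $\xi_\gamma$ is not a closed curve, then each of its minimal sublaminations gives an end. So every $\xi\notin G$ has one.

**Lemma 2.4.** *Let $t_n\in G$ converge to $\xi$. Then $\pi_Z(t_n)\to\nu$ if and only if $(Z,\nu)$ is an end of $\xi$.*

*Proof.* For an annulus, both conditions say that curves of $t_n\Gamma$ cross the core at angles tending to zero, with the sign given by $\nu$.

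Let $Z$ be non-annular. It suffices to argue along subsequences. Consider any $\gamma$ such that every $t_n\gamma$ meets $Z$ essentially, and let curves $\beta_n$ in the projection of $t_n\gamma$ converge to a lamination $\beta$. Each component of $t_n\gamma\cap Z$ meets $\beta_n$ a bounded number of times. A short arc crossing $\nu$ meets every half-leaf of $\nu$ infinitely often. So if one of $\xi_\gamma$ and $\beta$ contains $\nu$, the other does not cross $\nu$.

Both meet the interior of $Z$. A lamination that does so without crossing $\nu$ contains $\nu$, since $\nu$ is minimal and fills $Z$. Thus $\nu\subset\xi_\gamma$ if and only if $\nu\subset\beta$, and the description of $\partial\mathcal CZ$ applies. ∎

The following result is the main geometric input.

**Proposition 2.5.** *Let $t_n,t'_n,z_n\in G$, with $t_n\to\xi$ and $t'_n\to\xi$. Suppose $(z_n|t_n)^Z_1$ is bounded for every end $(Z,\nu)$ of $\xi$. Then:*

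1. *$B(z_n,1,t'_n)$ is bounded;*
2. *for every colouring $\mathcal Q$, we have $t_n\sim_{\mathcal Q,z_n}t'_n$ for all large $n$.*

*Proof.* By Lemma 2.4, the hypothesis says that for each end $(Z,\nu)$ of $\xi$, no subsequence of $\pi_Z(z_n)$ converges to $\nu$.

If part 1 fails, a subsequence of the medians $\mu(z_n,1,t'_n)$ converges to a point outside $G$. Let $(Z,\nu)$ be an end of that point. The projections of the medians to $Z$ converge to $\nu$. By (M4), so do $\pi_Z(z_n)$ and $\pi_Z(t'_n)$. Hence $(Z,\nu)$ is an end of $\xi$, a contradiction.

For part 2, pass to a subsequence with $z_n^{-1}t_n\to\eta$ and $z_n^{-1}t'_n\to\eta'$. Fix $\gamma$, and put $\alpha_n=t_n\gamma$, $\alpha'_n=t'_n\gamma$ and $\lambda=\xi_\gamma$. By symmetry it suffices to show $\eta_\gamma\subset\eta'_\gamma$. If $\lambda$ is a closed curve, then $\alpha_n=\alpha'_n$ eventually. So assume it is not.

*Normalization.* Let $c$ be a closed leaf of $\lambda$. Along a subsequence, the twisting of $z_n$ about $c$ is bounded or tends to infinity in the direction opposite to $\lambda$. In the second case, apply to $z_n,\alpha_n,\alpha'_n$ a power of the Dehn twist about $c$ which lies in $G$ and makes the twisting of $z_n$ bounded.

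The curves $z_n^{-1}\alpha_n$ and $z_n^{-1}\alpha'_n$ do not change. The curves $\alpha_n,\alpha'_n$ already wind many times around $c$ whenever they cross its collar, and they only gain turns in the same direction. So they still converge to $\lambda$. Projections to domains disjoint from $c$ change by a bounded amount. Do this for each closed leaf, and pass to a subsequence with $z_n\to\zeta$.

Every minimal sublamination of $\lambda$ is now crossed transversally by some $\zeta_\beta$. For a closed leaf this follows from bounded twisting. For a lamination $\nu$ filling $Z$, some $\zeta_\beta$ meets the interior of $Z$, and by Lemma 2.4 it does not contain $\nu$. Every half-leaf of $\lambda$ accumulates on a minimal sublamination. Hence it crosses the laminations $\zeta_\beta$ infinitely often.

*Comparison of leaves.* Call the lifts to $\mathbb H^2$ of the curves in $\Gamma$ *walls*. Let $m$ be a lifted leaf of $\eta_\gamma$. It crosses a wall $w_0$, and it is a limit of lifts $m_n$ of $z_n^{-1}\alpha_n$.

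Lift $z_n$ to the circle at infinity so that the crossing point $o_n$ of $z_nm_n$ and $z_nw_0$ stays in a compact set. Along a subsequence, $o_n$ converges and $z_nm_n$ converges to a lifted leaf $\ell$ of $\lambda$. Choose lifts $\ell'_n\to\ell$ of $\alpha'_n$, and put $m'_n=z_n^{-1}\ell'_n$.

Let $D$ be a large disc around $m\cap w_0$, and let $J$ exceed the number of walls meeting $D$. For large $n$, the previous step gives $J$ walls $w$ such that $z_nw$ crosses $\ell'_n$ and crosses $z_nm_n$ after $o_n$. It also gives $J$ such walls before $o_n$. Choose one of each kind that misses $D$.

These two walls cross both $m_n$ and $m'_n$. They have small visual diameter, so they do not cross $w_0$. They therefore lie on opposite sides of $w_0$, and they cut off small neighbourhoods of the two endpoints of $m_n$. Letting $D$ grow gives $m'_n\to m$. Hence $m$ is a lifted leaf of $\eta'_\gamma$. ∎

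**Corollary 2.6.** *Let $k\ge0$.*

1. *There are a colouring $\mathcal Q$ and a constant $k'$ such that $B(z,x,t)\le k$ and $t\sim_{\mathcal Q,x}t'$ imply $B(z,x,t')\le k'$.*
2. *For every colouring $\mathcal Q$ there is a colouring $\mathcal Q'$ such that $B(z,x,t)\le k$ and $t\sim_{\mathcal Q',x}t'$ imply $t\sim_{\mathcal Q,z}t'$.*

*Both conclusions persist when the colouring at $x$ is refined.*

*Proof.* Translate so that $x=1$. Counterexamples for colourings of mesh tending to zero have a subsequence contradicting Proposition 2.5. ∎

## 3. Primer on rewriting systems

A *rewriting system* is a set of rules $u\to v$ between words, each of which may be applied to any subword. It *terminates* if there is no infinite sequence of applications. A word is *irreducible* if no rule applies to it.

Suppose the alphabet generates a group as a monoid and the rules hold in that group. The system is *complete* for the group if it terminates and distinct irreducible words represent distinct elements. It is then confluent and presents the group.

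**Example 3.1.** In a free group, take $K_1=\{1\}$ and let $K_a$ consist of the reduced words beginning with the letter $a$. This is a Markov partition, and its rules are the free cancellations.

**Lemma 3.2.** *If the rules of a Markov partition terminate, they form a finite complete rewriting system.*

*Proof.* The alphabet generates by condition 3 of Definition 1.1. Let $a_1\cdot\ldots\cdot a_n$ be irreducible. Then $a_{i+1}\in a_i^{-1}K_{a_i}$, so $K_{a_{i+1}}\subset a_i^{-1}K_{a_i}$ by conditions 1 and 2. By descending induction, $a_i\cdots a_n\in K_{a_i}$ for all $i$. Hence the word equals $\mathsf{nf}(a_1\cdots a_n)$. ∎

**Theorem 3.3** (Groves–Smith [12]). *The class of groups with a finite complete rewriting system is closed under extensions and under passing from a subgroup of finite index to the whole group.*

*Proof of Corollary 1.3 from Theorem 1.2.* Suppose $S$ has no boundary. The given subgroup has a torsion-free subgroup of finite index. This is covered by Theorem 1.2, or by Example 3.1 in complexity at most one, where $\mathrm{Mod}(S)$ is virtually free. Now apply Theorem 3.3.

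If $S$ has boundary, cap each component with a punctured disc. This writes the given subgroup as an extension with finitely generated abelian kernel. The quotient has finite index in the mapping class group of the capped surface. Apply Theorem 3.3 again. ∎

## 4. Proof of Theorem 1.2

We first show that $\Omega$ can be cut into arbitrarily small translates of finitely many tiles. We then subdivide the tiles to obtain the cells and prove termination. The order in which the constants are chosen is important.

### 4.1. A finite family of tiles

**Proposition 4.1.** *There are a constant $r$ and a finite family $\mathcal T$ of clopen sets containing $1$ with the following property. For every colouring $\mathcal R$ and every finite $F\subset G$ there is a partition*
$$\Omega=g_1T_1\sqcup\dots\sqcup g_sT_s,\qquad g_i\in G,\ T_i\in\mathcal T,$$
*which refines $\mathcal R$ and satisfies $B(z,g_i,t)\le r$ for all $i$, all $t\in g_iT_i\cap G$ and all $z\in F\cup\{g_1,\dots,g_s\}$.*

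*Proof.* Let $\mathcal Q_1$ refine $\mathcal Q_0$ and satisfy Corollary 2.6(1) for $k=E$, with constant $k_1$. Let $\mathcal Q_2$ be given by Corollary 2.6(2) for $\mathcal Q_1$ and $k_1$. In each non-empty union $U$ of $\mathcal Q_2$-classes, choose a point $u_U\in G$. Let $\mathcal T$ consist of the sets $u_U^{-1}U$. Let $L$ bound the word lengths of the $u_U$, and put $r=k_1+2EL$.

Given $\mathcal R$ and $F$, take $H\supset F$ as in Lemma 2.2(2), so large that the common refinement of the $z\mathcal Q_1$, $z\in H$, refines $\mathcal R$. Let $K$ be a class of this refinement. Choose a point of $K\cap G$, and let $h\in H$ be associated with it by Lemma 2.2(2).

All points of $K$ have the same $\mathcal Q_1$-colour at $h$. Hence $B(z,h,t)\le k_1$ for all $z\in H$ and all $t\in K\cap G$. By the choice of $\mathcal Q_2$ and the density of $G$, the set $U=h^{-1}K$ is a union of $\mathcal Q_2$-classes. So $K=gT$ with $g=hu_U$ and $T\in\mathcal T$. The bound follows because each such $g$ lies within word distance $L$ of its $h\in H$. ∎

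Let $\mathcal Q_\flat$ and $C_0$ be given by Corollary 2.6(1) for $k=2E$. Define, in this order,
$$C_1=C_0+2r+5E,\qquad C=\psi(C_1),\qquad M=6C,$$
$$M_*=\psi(M)+2r+3E,\qquad N=\psi(2M)+10C_1 .$$

**Lemma 4.2.** *For each $T\in\mathcal T$ there is a map $\rho_T\colon T\to T\cap G$ with finite image and clopen fibres, which fixes its image pointwise and has the following property. If $t\in T\cap G$ and $p=\rho_T(t)\ne t$, there is a non-empty set $\mathcal Z$ of domains such that:*

1. *$d_Z(1,p)\ge N$ and $d_Z(p,t)\ge N$ for all $Z\in\mathcal Z$;*
2. *if $z\in G$ satisfies $(z|t)^Z_1\le M_*$ for all $Z\in\mathcal Z$, then $B(z,p,t)\le r+E$ and $p\sim_{\mathcal Q_\flat,z}t$.*

*Proof.* For each $\xi\in T$ we find a clopen neighbourhood in $T$ and a value $p$ that works throughout it. If $\xi\in G$, take $\{\xi\}$ and $p=\xi$.

Otherwise let $\mathcal Z$ consist of the domains of the ends of $\xi$. By Lemma 2.4 and Proposition 2.5, there are a clopen neighbourhood $U\subset T$ of $\xi$ and a constant $k$ as follows. For all $t,t'\in U\cap G$, all $Z\in\mathcal Z$ and all $z$ satisfying the hypothesis of part 2,
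$$d_Z(1,t)\ge N,\qquad B(z,1,t)\le k,\qquad t\sim_{\mathcal Q_\flat,z}t' .$$
By (M1) and (M4), the corresponding medians $\mu=\mu(z,1,t)$ form a finite set $F$.

Apply Proposition 4.1 to $F$ and the colouring determined by $U$. Let $pT'\subset U$ be the piece containing $\xi$. For $t\in pT'\cap G$, identity (1) gives
$$B(z,p,t)\le B(z,\mu,t)+B(\mu,p,t)\le E+r .$$
By Lemma 2.4 we can shrink $pT'$ to a clopen neighbourhood of $\xi$ on which $d_Z(p,t)\ge N$ for all $Z\in\mathcal Z$.

Take a finite subcover and make it disjoint. This defines $\rho_T$. Finally, redefine $\rho_T(p)=p$ on its finitely many values. These are isolated points, so the fibres remain clopen. ∎

### 4.2. Construction of the rewriting system

**Definition 4.3.** A triple $(x,p,t)\in G^3$ with $p\neq t$ is a *step* if there are $g\in G$ and $T\in\mathcal T$ with
$$t\in gT,\qquad p=g\,\rho_T(g^{-1}t),\qquad B(x,g,t)\le r .$$
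We fix such $g$ and $T$ for each step. The *active* domains of the step are the $g$-translates of those given by Lemma 4.2.

**Lemma 4.4.** *Let $(x,p,t)$ be a step.*

1. *We have $[x,p,t]\le C$, $d(x,p)>M$ and $d(p,t)>M$.*
2. *Suppose $[u,x,p]\le M$, and $d_Z(z,u)\le E$ for all active $Z$. Then $B(z,p,t)\le r+E$ and $p\sim_{\mathcal Q_\flat,z}t$.*

*Proof.* Lemma 4.2(2), applied to the base point itself, gives $B(g,p,t)\le r+E$. By (1), in every domain
$$(x|p)_g+(x|t)_p=(x|t)_g+(g|t)_p\le2r+E\le C_1 .$$
Hence $[x,p,t]\le C$. In an active domain $Z$ we get $d_Z(x,p)\ge N-2C_1>\psi(2M)$. Since $d_Z(x,p)\le B(p,x,p)\le\psi(2d(x,p))$, it follows that $d(x,p)>M$. The bound for $d(p,t)$ follows in the same way.

For part 2, work in an active domain. By (1) and (2),
$$(u|p)_g\le(u|p)_x+(x|p)_g\le\psi(M)+2r+E,\qquad (t|p)_g\ge N-r-E .$$
By (M1), $(u|t)_g\le\psi(M)+2r+2E$. Thus $(z|t)_g\le M_*$, and Lemma 4.2(2) applies. ∎

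The next result shows that errors do not accumulate along a chain of steps leading away from a fixed point.

**Proposition 4.5.** *Let $(x_j,y_j,y_{j+1})$, $0\le j<m$, be steps with $[u,x_j,y_j]\le M$ for all $j$. Then $B(u,y_0,y_m)\le C_1$. In particular $[u,y_0,y_m]\le C$.*

*Proof.* We use induction on $m$; the case $m=0$ is trivial. Fix a domain $Y$. Let $j$ be the first index for which some active domain $Z$ of the $j$-th step is not disjoint from $Y$. This includes the case $Z=Y$. If there is no such index, put $j=m$.

*The first $j$ steps.* We claim that
$$d_Y(y_0,y_j)\le C_0+2E .\tag{3}$$
We may assume $j>0$, so that $Y\ne S$. Put $z=\langle y_0,u\rangle_Y$ and $z'=\langle y_j,u\rangle_Y$. The active domains of the first $j$ steps are disjoint from $Y$. So Lemma 4.4(2) gives $y_0\sim_{\mathcal Q_\flat,z}y_j$.

In every domain, $z$ is within $2E$ of $y_0$ or of $z'$. Hence $B(z',z,y_0)\le2E$, and therefore $B(z',z,y_j)\le C_0$. In the domain $Y$ this gives $d_Y(z,y_j)\le C_0+E$, which proves (3).

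If $j=m$ we are done. Otherwise put $p=y_j$, $t=y_{j+1}$ and $y=y_m$. By (3), it suffices to show
$$(u|y)^Y_p\le r+3E .\tag{4}$$
We know that $B(u,p,t)\le r+E$ by Lemma 4.4(2), that $B(u,t,y)\le C_1$ by induction, and that $d_Z(p,t)\ge N$.

In the domain $Z$, identity (2) gives $(u|p)_t\ge N-r-E$. So (M1) gives $(p|y)_t\le C_1+E$, and then $(t|y)_p\ge N-C_1-E$. A second use of (M1) gives $(u|y)_p\le r+2E$. Moreover $d_Z(u,y)\ge N-4C_1>E$. There are three cases.

*Case $Y=Z$.* We have just proved (4).

*Case $Y$ is properly nested in $Z$ or overlaps $Z$.* Suppose that $d_Y(u,p)$ and $d_Y(t,y)$ both exceed $E$, and put $c=\partial Y$. By (1) and (M2), in the domain $Z$,
$$(c|t)_p\le(u|p)_c+(u|t)_p\le r+2E,\qquad (c|p)_t\le(y|t)_c+(y|p)_t\le C_1+2E .$$
By (2) the left-hand sides add up to $d_Z(p,t)\ge N$, a contradiction. So $d_Y(u,p)\le E$ or $d_Y(t,y)\le E$. Either inequality implies (4).

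*Case $Z$ is properly nested in $Y$.* Put $c=\partial Z$. By (M2), $(p|t)^Y_c\le E$ and $(u|y)^Y_c\le E$. Using (1) twice in the domain $Y$,
$$(u|y)_p\le(u|c)_p+(u|y)_c\le(u|t)_p+(p|t)_c+(u|y)_c\le r+3E .\qquad∎$$

We now define the cells. Choose a colouring $\mathcal Q_*$ for which $\{1\}$, all fibres $\rho_T^{-1}(p)$ and all their translates $p^{-1}\rho_T^{-1}(p)$ are unions of classes. Choose a refinement $\mathcal R$ of $\mathcal Q_*$ which serves as $\mathcal Q'$ in Corollary 2.6(2), for the colouring $\mathcal Q_*$ and $k=\psi(4C)$.

Apply Proposition 4.1 to $\mathcal R$ and $F=\{1\}$. For each piece $g_iT_i$ and each value $p$ of $\rho_{T_i}$, put
$$a=g_ip,\qquad K_a=G\cap g_i\,\rho_{T_i}^{-1}(p).$$
Let $A$ be the set of these elements $a$. For $x^{-1}t\in K_a$, define $f(x,t):=xa$. By Proposition 4.1,
$$p=f(x,t)\ne t\ \Longrightarrow\ (x,p,t)\text{ and all triples }(xg_j,p,t)\text{ are steps.}\tag{5}$$

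**Lemma 4.6.** *The sets $K_a$ form a Markov partition of $G$.*

*Proof.* Each cell contains its index and lies in a single class of $\mathcal R$, hence of $\mathcal Q_*$. This gives conditions 1 and 2 of Definition 1.1.

The recursion for $\mathsf{nf}(t)$ starts at $x=1$ and repeatedly replaces $x$ by $p=f(x,t)$. If $p\ne t$, then Lemma 4.4(1) gives $d(p,t)\le d(x,t)+C-d(x,p)<d(x,t)$. So the recursion stops. ∎

### 4.3. Termination

A *path* is a finite sequence of *vertices*, each with a position in $G$. Different vertices may have the same position. In formulas, a vertex stands for its position. A *run* is a sequence of paths, each obtained from the previous one by one of two moves:

- delete an interior vertex;
- between adjacent vertices $x$ and $t$, insert a new vertex $p$ such that $(x,p,t)$ is a step.

In the second move, $t$ is the *parent* of $p$. This defines children, ancestors and descendants. A vertex is *permanent* if it is never deleted. An infinite run is *tight* if every interior vertex is eventually deleted and has only finitely many descendants.

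In a tight run, start at any time and wait until all current interior vertices and all their descendants have been deleted. We call such a period an *epoch*. For any interior vertex present after the epoch, the ancestor present at its start is the right endpoint.

The following two statements are proved in Section 5.

**Proposition 4.7.** *Every infinite run has two permanent vertices such that, from some time on, the moves between them form a tight run.*

**Proposition 4.8.** *In a tight run with left endpoint $o$, from some time on every interior vertex $x$ and its right neighbour $t$ satisfy $[o,x,t]\le4C$.*

*Proof of Theorem 1.2.* By Lemmas 3.2 and 4.6, only termination remains. Suppose there is an infinite rewriting sequence. Append to all its words one letter that is never rewritten. Represent a word $a_1\cdot\ldots\cdot a_n$ by the path with positions $x_i=a_1\cdots a_i$, $0\le i\le n$.

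Consider a rule applied *at* $x_i$, that is, to $a_i\cdot a_{i+1}$. If $x_{i-1}$ and $x_{i+1}$ have the same position, the rule deletes $x_i$ and $x_{i+1}$. Otherwise it deletes $x_i$, and then inserts $f(x,x_{i+1})$ between $x_{i+1}$ and its current left neighbour $x$, for as long as $f(x,x_{i+1})\ne x_{i+1}$. By (5) we obtain an infinite run.

Let $o$ and $t_*$ be the left and right permanent vertices from Proposition 4.7, and restrict to the tight run between them. Let $o^{-1}t_*\in K_a\subset g_iT_i$. Put $K=oK_a$ and $g_*=og_i$.

Changing the position of the left endpoint from $o$ to $g_*$ gives another tight run, by (5). Apply Proposition 4.8 to that run. From some time on, adjacent vertices $x,t$ with $x$ interior satisfy
$$B(g_*,x,t)\le\psi(4C).$$

Return to the original run, and consider a later insertion of $p=f(x,t)$. The elements $x^{-1}p$ and $x^{-1}t$ lie in the same cell. We claim that $p\in K$ if and only if $t\in K$. This is immediate if $x$ is the left endpoint. If $x$ is interior, then $p\sim_{\mathcal R,x}t$, and hence $p\sim_{\mathcal Q_*,g_*}t$ by the choice of $\mathcal R$. The claim follows because $g_*^{-1}K$ is the intersection of $G$ with a fibre of $\rho_{T_i}$.

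Since $t_*\in K$, after one further epoch all vertices of the restricted run other than $o$ lie in $K$, and this remains true.

At the end of any later rule application, let $o,v_1,v_2$ be the first three vertices. The vertex $v_1$ is interior, since otherwise no further move could occur between $o$ and $t_*$. The letter $o^{-1}v_1$ lies in $K_a$, so it equals $a$. If $b$ is the next letter, then $ab=o^{-1}v_2\in K_a$. So no rule applies at $v_1$.

A vertex is deleted only by a rule applied at that vertex or at its left neighbour, and in the latter case the neighbour is deleted too. As $o$ is permanent, $v_1$ survives the next rule application and remains adjacent to $o$. By induction $v_1$ is permanent, which contradicts tightness. ∎

## 5. A general accounting argument for runs

The proofs of Propositions 4.7 and 4.8 use only Lemma 4.4(1), Proposition 4.5 and the finiteness of $d$-balls. The *length* of a sequence of vertices is the sum of the $d$-distances between consecutive terms.

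### 5.1. Tracing a run backwards

Choose a path of a run, and place *markers* $y_0,\dots,y_{m+1}$ on its vertices in weakly increasing order. The markers $y_0$ and $y_{m+1}$ sit on the endpoints and never move. Between $y_{i-1}$ and $y_i$ we record a *reference* $u_i\in G$, which is initially the position of $y_{i-1}$. Put
$$W=\sum_i\big(d(u_i,y_i)-d(u_i,y_{i-1})\big).$$
Initially $W$ equals the length of the marked sequence. By the triangle inequality, it never exceeds the current length of that sequence.

Now undo the moves one at a time. Undoing a deletion does not affect the markers. To undo the insertion of $p$ between $x$ and $t$, when $p$ carries markers, proceed as follows.

1. **Merge** the markers on $p$ into one, discarding the references between them. This does not change $W$. Let $u$ be the reference to the left of the resulting marker.
2. If $[u,x,p]>M$, **split**: put a new marker on $x$, with $u$ on its left and the position of $x$ as the reference on its right. This increases $W$ by exactly $[u,x,p]$.
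3. **Slide** the marker from $p$ to $t$.

The markers remain in weakly increasing order. At each slide, the reference $u$ to the left of the sliding marker satisfies $[u,x,p]\le M$, because $[x,x,p]=0$.

**Lemma 5.1.** *Suppose the initial marked sequence has length $L_0$ and $m$ markers besides the two end markers. Suppose that tracing it to an earlier time involves $s$ splits and gives a marked sequence of length $L_1$. Then*
$$L_0+3Cs\le L_1+2Cm .$$

*Proof.* Divide the history of each marker into *stretches*, during which it takes part in no merge or split. Its two references $u,u'$ are constant during a stretch.

There are $m$ initial stretches. A split starts two, and a merge of two markers starts one. There are at most $m+s$ merges. So there are at most $2m+3s$ stretches.

During a stretch from $y$ to $y'$, the slides follow a chain of steps as in Proposition 4.5. Their total effect on $W$ is
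$$\big(d(u,y')-d(u,y)\big)-\big(d(u',y')-d(u',y)\big)\ge\big(d(y,y')-[u,y,y']\big)-d(y,y')\ge-C .$$
Each split adds more than $M=6C$. Therefore $L_1\ge L_0+6Cs-C(2m+3s)$. ∎

### 5.2. Consequences for infinite runs

Let $L$ be the length of the first path of a run. When we trace back to that path, $L_1\le L$.

**Lemma 5.2.** *In any run, only finitely many positions occur, and the number of ancestors of a vertex is bounded.*

*Proof.* Trace a single marker from a vertex $y$ back to the first path. By Lemma 5.1, $y$ lies within $L+2C$ of the left endpoint. This proves the first claim.

The same lemma bounds the number of splits, and hence of stretches, in terms of $L$. The marker, followed through its merges, visits every ancestor of $y$. A slide from $p$ to $t$ increases the distance from the left reference $u$ by
$$d(p,t)-[u,p,t]>M-C,$$
by Lemma 4.4(1) and Proposition 4.5. The total increase during one stretch is at most $2(L+2C)$. So the number of slides is bounded. ∎

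*Proof of Proposition 4.7.* Call a vertex *prolific* if it has infinitely many descendants. An infinite run has infinitely many insertions, so the first path has a prolific vertex. Start with the leftmost one, and pass to the first prolific child for as long as there is one. By Lemma 5.2 this stops at a vertex $t_*$.

This vertex has infinitely many children, so it is permanent. No vertex that ever stands to its left is prolific. Indeed, such a vertex equals or descends from a non-prolific vertex of the first path, a non-prolific child passed over in the construction, or a child of $t_*$.

We claim that only finitely many permanent vertices lie to the left of $t_*$. Suppose otherwise. Each of them has only finitely many vertices ever standing to its left, since none of these is prolific and neither is the vertex itself. Using Lemma 5.2, we can therefore choose permanent vertices $v_1,v_2,\dots$ which all have the same position, are ordered from left to right, and are inserted in that order.

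Place markers on $v_1,\dots,v_k$ and trace back to the first path. Let $i\ge2$, and let $x$ be the left neighbour of $v_i$ at its insertion. When this insertion is undone, the markers to the left of $v_i$ have not moved. So the left reference at $v_i$ is still the position of $v_{i-1}$. Since
$$[v_{i-1},x,v_i]=2d(x,v_i)>M,$$
a split occurs. Lemma 5.1 now gives $3C(k-1)\le L+2Ck$, which is false for large $k$. This proves the claim.

Let $o$ be the rightmost permanent vertex to the left of $t_*$. Once both are present, the vertices between them are neither permanent nor prolific. Infinitely many children of $t_*$ are inserted there. So the moves between $o$ and $t_*$ form a tight run. ∎

*Proof of Proposition 4.8.* Let $t_*$ be the right endpoint. By Lemma 5.1, a trace starting with $m=2$ has at most $(L+4C)/3C$ splits. Consider a time after more than this number of consecutive epochs. Place markers on an interior vertex $x$ and its right neighbour $t$, and trace back.

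In one of these epochs no split occurs. During that epoch, every marker on an interior vertex slides through its ancestors to $t_*$. At the start of the epoch all markers therefore sit on the endpoints, and $L_1=d(o,t_*)$. Stopping the trace there, Lemma 5.1 gives
$$d(o,x)+d(x,t)+d(t,t_*)\le d(o,t_*)+4C\le d(o,t)+d(t,t_*)+4C .$$
Hence $[o,x,t]\le4C$. ∎

## 6. Outlook and future work

Our cells are obtained by compactness arguments, and we have no bound on the number of rules. An explicit system, already for the closed surface of genus three, would be of computational interest. We also do not know whether the rules can be chosen to decrease a total monomial order. That would turn the reduction system of the group algebra into a Gröbner basis in the strict sense.

Otto's question remains open for general automatic groups. The argument of Section 5 does not involve surfaces. It may therefore apply to other hierarchically hyperbolic groups, provided they have a compactification with the properties in Lemma 2.3, Lemma 2.4 and Proposition 2.5.
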